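\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CX}{\mathcal X}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\rk}{\mathrm k}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bE}{\mathbf E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
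\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Classification of Drinfeld type presentations]{A classification of Drinfeld type presentations of Kac-Moody loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be the derived Kac-Moody algebra of an arbitrary indecomposable generalized Cartan matrix and let $\mu$ be a diagram automorphism. We give a necessary and sufficient condition for a set of current relations to present both the universal central extension of the $\mu$-twisted loop algebra of $\fg$ and its two halves. In finite and affine type this turns the sufficient condition of Chen, Jing, Kong and Tan into an exact one. In indefinite type no choice of Serre relations is enough. We write down the missing relations and, when the matrix is symmetrizable, count them in every weight by an alternating sum of root multiplicities.
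\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The main results}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix of any type. Let $\mu$ be a permutation of $I$ of order $N$ that preserves $A$, and put $\xi=e^{2\pi\sqrt{-1}/N}$. We write $\fg=\fn_-\oplus\fh\oplus\fn_+$ for the Lie algebra defined by the generators $\al_i^\vee,e_i^\pm$ and the Chevalley-Serre relations. If $A$ is symmetrizable, we fix $\epsilon_i>0$ such that $(\epsilon_ia_{ij})$ is symmetric. If it is not, the central elements $c$ and $\rk$ below are to be set equal to zero.

Put $R=\C[t,t^{-1}]$. For a vector space $V$ on which $\mu$ acts, let $\CL(V,\mu)$ be the space of fixed points in $R\ot V$ of
\[
\wh\mu(t^m\ot v)=\xi^{-m}t^m\ot\mu(v),
\]
and put $v_{(m)}=\sum_{k\in\Z_N}\xi^{-km}\mu^k(v)$. Let $\wh\fg[\mu]$ be the universal central extension of $\CL(\fg,\mu)$; a model for it is given in \S3.1. It is graded by \emph{height}, where $e_i^\pm$ has height $\pm1$, and by \emph{degree} in $t$. Its parts of positive and of negative height are denoted by $\wh\fn_+[\mu]$ and $\wh\fn_-[\mu]$.

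Let $\CF$ be the Lie algebra generated by the coefficients of the currents $x_i(z)=\sum_{m\in\Z}x_{i,m}z^{-m-1}$, $i\in I$, with the relations
\begin{align*}
&\text{(X)}&&x_{\mu(i),m}=\xi^mx_{i,m},\qquad f_{ij}(z,w)\,[x_i(z),x_j(w)]=0,\\
&\text{(AS)}&&(z_2^N-z_3^N)\,[x_i(z_1),[x_j(z_2),x_k(z_3)]]=0\quad\text{if $A$ has type $A_1^{(1)}$}.
\end{align*}
Here $f_{ij}(z,w)=\prod_{k\in\Z_N}(z-\xi^kw)^{\nu_{i,\mu^k(j)}}$, where $\nu_{ij}=0$ if $a_{ij}=0$, $\nu_{ij}=2$ if $A$ has type $A_1^{(1)}$ and $i\ne j$, and $\nu_{ij}=1$ otherwise. The rule $x_{i,m}\mapsto t^m\ot e^+_{i(m)}$ defines a surjection $\theta:\CF\to\wh\fn_+[\mu]$, which is bijective in heights $1$ and $2$ (\S3.2). We denote its kernel by $J$.

\begin{dfn}
Let $\CX\subset J$ be a set of elements, each homogeneous for the height. Let $\CD_\CX(\fn_\pm,\mu)$ be two copies of the quotient of $\CF$ by the ideal generated by $\CX$, with generators written $x^\pm_{i,m}$. Let $\CD_\CX(\fg,\mu)$ be generated by these two algebras, elements $h_{i,m}$ and a central element $c$, with the relations
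\begin{align*}
&\text{(H)}&&h_{\mu(i),m}=\xi^mh_{i,m},\quad [h_{i,m},h_{j,n}]=\sum_{k\in\Z_N}\frac{mN}{\epsilon_j}a_{i\mu^k(j)}\xi^{km}\delta_{m+n,0}\,c,\\
&\text{(HX)}&&[h_{i,m},x^\pm_{j,n}]=\pm\sum_{k\in\Z_N}a_{i\mu^k(j)}\xi^{km}x^\pm_{j,m+n},\\
&\text{(XX)}&&[x^+_{i,m},x^-_{j,n}]=\sum_{k\in\Z_N}\delta_{i,\mu^k(j)}\xi^{km}\Big(h_{j,m+n}+\frac{mN}{\epsilon_j}\delta_{m+n,0}\,c\Big).
\end{align*}
Following \cite{CJKT1}, we say that $\CX$ gives a \emph{Drinfeld type presentation} of $\wh\fg[\mu]$ if the natural maps $\CD_\CX(\mathfrak m,\mu)\to\wh{\mathfrak m}[\mu]$ are bijective for $\mathfrak m=\fg,\fn_+,\fn_-$.
\end{dfn}

Put $\mathbb I=\{(i,j)\mid a_{ij}<0\}$. A family $\bm P=(P_{ij,\sigma})$ of Laurent polynomials, indexed by $(i,j)\in\mathbb I$ and $\sigma\in S_n$ with $n=1-a_{ij}$, defines the Serre relations
\[
\text{(DS)}_{\bm P}\qquad\sum_{\sigma\in S_n}P_{ij,\sigma}(z_1,\dots,z_n,w)\,[x_i(z_{\sigma(1)}),\dots,[x_i(z_{\sigma(n)}),x_j(w)]]=0.
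\]
Condition $(\bm P1)$ asks that these relations hold in $\wh\fn_+[\mu]$. The main theorem of \cite{CJKT1} concerns finite and affine type and homogeneous polynomials. It states that $\text{(DS)}_{\bm P}$ gives a Drinfeld type presentation if $(\bm P1)$ holds together with
\[
(\bm P2)\qquad \sum_\sigma P_{ij,\sigma}(w,\dots,w,w)\ne0\quad\text{for all }(i,j)\in\mathbb I.
\]
(See Remark \ref{rem:AS} for type $A_1^{(1)}$.) Our aim is to decide, for every $A$ and $\mu$, exactly which sets $\CX$ give a Drinfeld type presentation.

Write $\fn=\fn_+$ and $e_i=e_i^+$. The answer involves two spaces. Let $\mathfrak f$ be generated by the $e_i$ subject only to $[e_i,e_j]=0$ for $a_{ij}=0$, and let $\mathfrak r$ be the kernel of $\mathfrak f\to\fn$. The first space is
\[
\sS=\mathfrak r/[\mathfrak f,\mathfrak r]\subset\wt\fn=\mathfrak f/[\mathfrak f,\mathfrak r].
\]
It has the basis $s_{ij}=(\ad e_i)^{1-a_{ij}}e_j$, $(i,j)\in\mathbb I$.

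For a Lie algebra $\fa$, let $B(\fa)$ be the quotient of $S^2\fa$ by the relations $[a,b]\cdot c=a\cdot[b,c]$. Its dual is the space of invariant symmetric bilinear forms on $\fa$. The second space is
\[
\sB=\begin{cases}0&\text{in finite and affine type},\\
\text{the part of $B(\fn)$ of height}\ge3&\text{in indefinite type}.\end{cases}
\]
We put $\sH=\sS\oplus\sB$.

For a word $\bm i=(i_1,\dots,i_n)$ and $\bm k\in\Z_N^n$, put
\[
e_{\bm i}=[e_{i_1},\dots,[e_{i_{n-1}},e_{i_n}]]\in\wt\fn,\qquad b_{\bm i}=e_{i_1}\cdot[e_{i_2},\dots,[e_{i_{n-1}},e_{i_n}]],
\]
and $\bm{ki}=(\mu^{k_1}(i_1),\dots,\mu^{k_n}(i_n))$. The \emph{symbol} of an element of $J$ is computed by linearity from the rule
\begin{multline}\label{eq:sym}
\sym\,[x_{i_1,m_1},\dots,[x_{i_{n-1},m_{n-1}},x_{i_n,m_n}]]\\
=t^m\ot\sum_{\bm k\in\Z_N^n}\xi^{-\bm k\cdot\bm m}\big(e_{\bm{ki}}+(nm_1-m)\,b_{\bm{ki}}\big),\qquad m=m_1+\dots+m_n.
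\end{multline}
We check in \S3.2 that the result is well defined and lies in $\CL(\sH,\mu)$.

\begin{thm}\label{main1}
For every $A$ and $\mu$, the symbol induces an isomorphism
\[
J/[\CF,J]\cong\CL(\sH,\mu).
\]
A set $\CX$ gives a Drinfeld type presentation of $\wh\fg[\mu]$ if and only if the symbols of its elements span $\CL(\sH,\mu)$. It is a minimal set with this property if and only if they form a basis.
\end{thm}

The second theorem determines the size of $\sB$. Let $W$ be the Weyl group and $\rho$ the Weyl vector. Let $K$ be the set of nonzero $\beta\in\sum_i\Z_{\ge0}\al_i$ that have connected support and satisfy $\beta(\al_i^\vee)\le0$ for all $i$.

\begin{thm}\label{main2}
Let $A$ be of indefinite type. Then $\sB_\beta=0$ unless $\beta\in K$, and $\sB$ is nonzero in arbitrarily large heights. If $A$ is symmetrizable and $\beta\in K$ has height at least $3$, then
\begin{equation}\label{eq:count}
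\dim\sB_\beta=-\sum_{w\in W}(-1)^{\ell(w)}\dim\fn_{\beta+w\rho-\rho}.
\end{equation}
\end{thm}

We do not know whether \eqref{eq:count} holds for nonsymmetrizable $A$. This is the only statement of \S1.1 that requires symmetrizability.

We now specialize to the relations $\text{(DS)}_{\bm P}$. For $(i,j)\in\mathbb I$, $n=1-a_{ij}$ and $\bm k=(k_1,\dots,k_n,k_0)\in\Z_N^{n+1}$, define an element of $R\ot\wt\fn$ by
\begin{multline*}
S_{ij}(\bm k)=\sum_{\sigma\in S_n}P_{ij,\sigma}(\xi^{-k_1}t,\dots,\xi^{-k_n}t,\xi^{-k_0}t)\\
\ot[e_{\mu^{k_{\sigma(1)}}(i)},\dots,[e_{\mu^{k_{\sigma(n)}}(i)},e_{\mu^{k_0}(j)}]].
\end{multline*}
Under $(\bm P1)$, each $S_{ij}(\bm k)$ is a Laurent polynomial times some $s_{pq}$ (\S4). Consider the following condition.

\smallskip\noindent
$(\bm P2^*)$\quad For each $(p,q)\in\mathbb I$, the coefficients of $s_{pq}$ in the various $S_{ij}(\bm k)$ have no common zero in $\C^\times$.

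\smallskip\noindent
For homogeneous families, $(\bm P2)$ implies $(\bm P2^*)$. The two conditions agree if $\mu=1$, and $(\bm P2^*)$ is strictly weaker if $\mu\ne1$. Families satisfying $(\bm P1)$ and $(\bm P2^*)$ exist for all $A$ and $\mu$ (Lemma \ref{lem:exist}).

\begin{cor}\label{cor1}
Let $\bm P$ be a family of Laurent polynomials satisfying $(\bm P1)$. Then $\mathrm{(DS)}_{\bm P}$ gives a Drinfeld type presentation if and only if $A$ is of finite or affine type and $(\bm P2^*)$ holds.
\end{cor}

\begin{cor}\label{cor2}
Let $A$ be of indefinite type and let $\bm P$ satisfy $(\bm P1)$ and $(\bm P2^*)$. Let $\mathcal W$ be a set of words of length at least $3$ such that the $b_{\bm{ki}}$, for $\bm i\in\mathcal W$ and all $\bm k$, span $\sB$. Then $\mathrm{(DS)}_{\bm P}$ and the relations
\[
\mathrm{(IS)}\qquad(z_1^N-z_2^N)\,[x_{i_1}(z_1),[x_{i_2}(z_2),\dots,x_{i_n}(z_n)]]=0,\qquad\bm i\in\mathcal W,
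\]
give a Drinfeld type presentation of $\wh\fg[\mu]$. If $\mu=1$, the spanning condition is also necessary, so the least possible number of words of weight $\beta$ is $\dim\sB_\beta$.
\end{cor}

\subsection{Motivation and earlier work}
In finite type, presentations of this kind are the classical limits of Drinfeld's realization of quantum affine algebras \cite{Dr}; the twisted case was proved by Damiani \cite{Da}. In affine type they go back to Moody, Rao and Yokonuma \cite{MRY} for the whole algebra and to Enriquez \cite{E} for the halves. Twisted toroidal algebras were treated in \cite{CJKT2} and, together with their halves, in \cite{CJKT1}. The last paper is the one closest to ours. We recover its main theorem without using it.

Twisted quantum affinizations of symmetrizable Kac-Moody algebras were defined in \cite{CJKT3}. That paper points out that in indefinite type the kernel of the map from the classical limit to the loop algebra is unknown, even for $\mu=1$. Corollary \ref{cor2} gives generators for the kernel of the map from the algebra with relations $\text{(DS)}_{\bm P}$ onto $\wh\fg[\mu]$. When $\mu=1$ it gives the least number of such current relations for each half. We do not compute the character of this kernel.

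Gao \cite{Gao} studied central extensions and a presentation of the whole untwisted current algebra in the nonsymmetrizable case. That invariant forms govern the second homology of current algebras is known from Zusmanovich \cite{Z} and Neeb and Wagemann \cite{NW}; see also Cornulier \cite{Co} for positively graded algebras. For $\mu=1$ and nonaffine $A$, the abstract isomorphism in Theorem \ref{main1} can also be extracted from those papers. The twisted algebras, and the central extension $\wh\fn_+[\mu]$ in affine type, need further arguments.

The proof of \eqref{eq:count} uses the K\"ahler Laplacian method of Teleman \cite{T}, Fishel, Grojnowski and Teleman \cite{FGT}, and Slofstra \cite{S}. Lemma \ref{lem:nakano} is a form of Slofstra's Laplacian computation, which we reprove in the case we need. Slofstra's vanishing results require support of finite or affine type. We get past this restriction with a decomposition of the bilinear form on the root lattice, taken from Kac's work on quivers \cite{K1}.

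\subsection{The structure of our proof}
The symbol is a homomorphism from $\CF$ onto an explicit central extension of $\wh\fn_+[\mu]$. Theorem \ref{main1} amounts to saying that this extension detects all $2$-cocycles that come from $\CF$. We first show that every relevant cocycle is a polynomial function of the mode indices. By interpolation it extends to the untwisted algebra, where it can be found directly. For Theorem \ref{main2} we prove that $H_p(\fn,\fn)_\beta$ vanishes for $p\ne1$ and has dimension $\dim B(\fn)_\beta$ for $p=1$. The formula is then an Euler characteristic.

Section 2 collects facts on invariant forms. Section 3 constructs $\wh\fg[\mu]$ and the symbol. The two corollaries are deduced in Section 4. Cocycles are classified in Section 5, and the two theorems are proved in Section 6.

\section{Preliminaries}

\subsection{Basics on Kac-Moody algebras}
Our reference is \cite{K2}. The algebra $\fg$ is graded by the root lattice $Q$, and $\fn$ is defined by the Serre relations. For symmetrizable $A$, $\fg$ is the derived algebra of the contragredient algebra of $A$ \cite[Theorem 9.11]{K2}. By \cite{CSY} this is true for all $A$, but we do not need that fact. We write $|a|$ for the height of a homogeneous element or of a weight.

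By \cite[Theorem 4.3]{K2}, the set $K$ is empty in finite type and equals $\Z_{>0}\delta$ in affine type, where $\delta$ is the null root. The same theorem shows that a root can vanish on $\fh$ only in affine type.

Let $\fu_i$ be the sum of the $\fn_\beta$ with $\beta\ne\al_i$. It is a sum of finite dimensional modules for the copy of $\mathfrak{sl}_2$ spanned by $e_i^\pm,\al_i^\vee$. In any such module, every vector of positive weight lies in the image of $e_i$.

The $s_{ij}$ span $\sS$. Their weights are pairwise incomparable, and each $s_{ij}$ is nonzero in $\mathfrak f$, because $\mathfrak f$ maps onto the free Lie algebra on $e_i,e_j$. So they form a basis of $\sS$, as claimed in \S1.1.

\begin{lem}\label{lem:H2g}
Every central extension of $\fg$ splits.
\end{lem}
\begin{proof}
Lift each triple $e_i^\pm,\al_i^\vee$ to an $\mathfrak{sl}_2$-triple $E_i^\pm,H_i$. As $[H_j,H_i]$ is central,
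\[
[H_j,E_i^\pm]=\pm\tfrac12[H_j,[H_i,E_i^\pm]]=\pm\tfrac12[H_i,[H_j,E_i^\pm]]=\pm a_{ji}E_i^\pm.
\]
Hence $[H_j,H_i]=0$. For $i\neq j$, the elements $[E_i^+,E_j^-]$ and $(\ad E_i^\pm)^{1-a_{ij}}E_j^\pm$ are central and have nonzero $H_i$-weight. So they vanish.
\end{proof}

\subsection{Invariant forms}
Write $B_\beta=B(\fn)_\beta$.

\begin{lem}\label{lem:Bn}
\begin{enumerate}
\item[(a)] If $i$ is in the support of $\beta$, then $B_\beta=e_i\cdot\fn_{\beta-\al_i}$.
\item[(b)] If $|\beta|\ge3$, then $B_\beta\subset\fu_i\cdot\fu_i$ for every $i$, and $B_\beta=0$ unless $\beta\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take a product of two Lie monomials and mark an occurrence of $e_i$. The identities $[a,b]\cdot c=a\cdot[b,c]=b\cdot[c,a]$ shorten the factor containing the marked letter until that letter stands alone.

(b) We have $[\fn,\fn]=[\fn,\fu_i]$, and $e_i\cdot[a,b]=[e_i,a]\cdot b\in\fu_i\cdot\fu_i$ for $b\in\fu_i$. This proves the inclusion. If $\beta(\al_i^\vee)>0$, then $(S^2\fu_i)_\beta$ lies in $e_i(S^2\fu_i)$, which maps to zero in $B(\fn)$.

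Finally, suppose that all $\beta(\al_i^\vee)\le0$ and that the support is disconnected. Each component of $\beta$ then has height at least $2$. So $\beta-\al_i$ still has disconnected support, and $B_\beta=0$ by (a).
\end{proof}

\begin{lem}\label{lem:Bg}
\begin{enumerate}
\item[(a)] $B(\fg)_0$ has dimension $1$ if $A$ is symmetrizable, and is zero otherwise.
\item[(b)] If $\beta\ne0$, then $B(\fg)_\beta=0$ unless $A$ is affine and $\beta\in\Z\delta$.
\item[(c)] If $A$ has affine type $X^{(r)}$ and $k>0$, then $B_{k\delta}\to B(\fg)_{k\delta}$ is bijective. Both spaces have dimension $1$ if $r\mid k$, and are zero otherwise.
\item[(d)] If $A$ is indefinite, then $B(\fn)$ is nonzero in arbitrarily large heights.
\end{enumerate}
\end{lem}
\begin{proof}
The $e_i^\pm$ generate $\fg$, so $B(\fg)$ is spanned by the spaces $e_i^\pm\cdot\fg$. Thus $B(\fg)_0$ is spanned by the $e_i^+\cdot e_i^-$. These satisfy
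\[
a_{ij}\,e_j^+\cdot e_j^-=\al_i^\vee\cdot\al_j^\vee=a_{ji}\,e_i^+\cdot e_i^-.
\]
Together with the existence of the standard form in the symmetrizable case, this gives (a).

Next, $e_i^\pm\cdot y=\pm\frac12\al_i^\vee\cdot[e_i^\pm,y]$, so $B(\fg)_\beta=\fh\cdot\fg_\beta$. As $\fh$ acts trivially on $B(\fg)$, a nonzero weight of $B(\fg)$ is a root that vanishes on $\fh$. This gives (b).

For (c), the map is onto because $\fg_{k\delta}\subset[\fn,\fn]$ and $h\cdot[a,b]=[h,a]\cdot b$. Choose a long simple root $\al_i$ of the underlying finite root system. By \cite[Proposition 6.3]{K2}, $k\delta-\al_i$ is a real root if $r\mid k$ and is not a root otherwise. So Lemma \ref{lem:Bn}(a) gives the upper bound. Modulo its center, $\fg$ is a loop algebra in a variable $s$ \cite[Theorems 7.4 and 8.3]{K2}. If $r\mid k$, then $(s^mx,s^ny)\mapsto\delta_{m+n,k}(x,y)$ is a nonzero invariant form of weight $k\delta$. This gives the lower bound.

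For (d), there is an affine matrix $A'$, indexed by a subset of $I$, with $|a'_{ij}|\le|a_{ij}|$. This is the usual elimination step in the classification of Dynkin diagrams; see \cite{HPR}. By the Serre presentation, $\fn$ maps onto the positive part $\fn'$ of $\fg(A')$. Hence $B(\fn)$ maps onto $B(\fn')$, and (c) applies.
\end{proof}

Put $\fz(\fg)=\bigoplus_{\beta\ne0}B(\fg)_\beta$, and let $\fz$ be its part of positive height. Both are zero unless $A$ is affine. By the two lemmas,
\[
B^+=\fz\oplus\sB
\]
is a graded quotient of $B(\fn)$ that agrees with $B(\fn)$ in heights $\ge3$. Its part $\fz_2$ of height $2$ is zero except in type $A_1^{(1)}$, where it is spanned by $e_0\cdot e_1$.

\section{The Lie algebra $\wh\fg[\mu]$ and the symbols of its relations}

\subsection{The Lie algebra $\wh\fg[\mu]$}
Let $\fa$ be a Lie algebra graded by height, and let $U$ be a graded quotient of $B(\fa)$ that is zero in height $0$. Put $\CM(\fa,U)=R\ot(\fa\oplus U)$. Declare $R\ot U$ central and set
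\begin{equation}\label{eq:bracket}
[t^ma,t^nb]=t^{m+n}\big([a,b]+(m|b|-n|a|)\,a\cdot b\big),\qquad a,b\in\fa.
\end{equation}
The Jacobi identity holds because $[a,b]\cdot c$ is cyclically symmetric and the three determinants multiplying it add up to zero.

Define $\wh\fg=\CM(\fg,\fz(\fg))\oplus\C\rk$ by adding $m\delta_{m+n,0}(a,b)\rk$ to \eqref{eq:bracket}. Here $(\,,)$ is the invariant form with $(e_i^+,e_j^-)=\delta_{ij}\epsilon_j^{-1}$. The map $\wh\mu$, extended by $\wh\mu(\rk)=\rk$, is an automorphism of $\wh\fg$. From now on $\wh\fg[\mu]$ denotes its fixed subalgebra. Its positive half is the fixed subalgebra of $\wh\fn_+=\CM(\fn,\fz)$. The following is proved in \S5.2.

\begin{prp}\label{prp:uce}
$\wh\fg[\mu]$ is the universal central extension of $\CL(\fg,\mu)$.
\end{prp}

The relations (H), (HX) and (XX) follow from the definition of the bracket, under the assignment
\[
h_{i,m}\mapsto t^m\al^\vee_{i(m)},\qquad x_{i,m}^\pm\mapsto t^me^\pm_{i(m)},\qquad c\mapsto\rk.
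\]
The Chevalley involution gives an isomorphism $\wh\fn_+[\mu]\to\wh\fn_-[\mu]$ that matches $t^me^+_{i(m)}$ with $t^me^-_{i(m)}$; on $\fz$ one takes minus the induced map. So it is enough to study the positive half.

\subsection{Symbols}
Put $\wt\CM=\CM(\wt\fn,B^+)$. This is a central extension of $\wh\fn_+$ by $R\ot\sH$. Hence its fixed subalgebra $\wt\CM[\mu]$ is a central extension of $\wh\fn_+[\mu]$ by $\CL(\sH,\mu)$.

\begin{lem}\label{lem:sym}
The rule $x_{i,m}\mapsto t^me_{i(m)}$ defines a surjective homomorphism $\sym:\CF\to\wt\CM[\mu]$. It is given by \eqref{eq:sym}, with $b_{\bm i}$ read in $B^+$. It lifts $\theta$ and maps $J$ onto $\CL(\sH,\mu)$.
\end{lem}
\begin{proof}
By \eqref{eq:bracket}, the iterated brackets of the $t^me_{i(m)}$ are given by \eqref{eq:sym}. Fix $m$ and regard the right side of \eqref{eq:sym} as a function of $m_1,\dots,m_{n-1}$. It equals
\begin{equation}\label{eq:sym2}
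\sum_{\bm k:\,k_n=0}\xi^{-\bm k\cdot\bm m}\,t^m\big(e_{\bm{ki}}+(nm_1-m)b_{\bm{ki}}\big)_{(m)}.
\end{equation}
For $n=2$, this is a quasi-polynomial satisfying the recurrence (X). Also for $n=2$, the coefficients of $(z^N-w^N)[x_i(z),x_j(w)]$ map into the central subspace $R\ot B^+$, so (AS) holds. Thus the homomorphism is well defined.

The functions $\xi^{-\bm k\cdot\bm m}$ and $m_1\xi^{-\bm k\cdot\bm m}$ in \eqref{eq:sym2} are linearly independent. So the image contains every $t^m(e_{\bm i})_{(m)}$ and $t^m(b_{\bm i})_{(m)}$. These span $\wt\CM[\mu]$ by Lemma \ref{lem:Bn}(a). The last assertion follows.
\end{proof}

\begin{lem}\label{lem:ht2}
The map $\theta$ is bijective in heights $1$ and $2$.
\end{lem}
\begin{proof}
Height $1$ is clear. Let $\phi$ be a linear functional on the part of $\CF$ of height $2$ and degree $d$, and put $\phi_{ij}(n)=\phi([x_{i,d-n},x_{j,n}])$. By (X),
\[
\phi_{ij}(n)=\sum_{k\in\Z_N}\xi^{-kn}p^k_{ij}(n)
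\]
for unique polynomials $p_{ij}^k$ of degree less than $\nu_{i,\mu^k(j)}$. Put $p_{ij}=p_{ij}^0$. The identities
\[
\phi_{i,\mu(j)}(n)=\xi^n\phi_{ij}(n),\qquad\phi_{\mu(i),\mu(j)}=\xi^d\phi_{ij},\qquad\phi_{ji}(d-n)=-\phi_{ij}(n)
\]
give, in turn,
\[
p_{ij}^k=p_{i,\mu^k(j)},\qquad p_{\mu(i),\mu(j)}=\xi^dp_{ij},\qquad p_{ji}(d-n)=-p_{ij}(n).
\]
In particular the constant $p_{ii}$ is zero. By \eqref{eq:bracket} and the description of $\fz_2$, there is a functional $\lambda$ on $\wh\fn_+$ with $\lambda([t^{d-n}e_i,t^ne_j])=p_{ij}(n)/N$. Then
\[
\lambda\big(\theta[x_{i,d-n},x_{j,n}]\big)=\frac1N\sum_{k,l}\xi^{-k(d-n)-ln}p_{\mu^k(i),\mu^l(j)}(n)=\phi_{ij}(n).
\]
So every $\phi$ factors through $\theta$.
\end{proof}

\begin{rem}\label{rem:AS}
By \eqref{eq:sym2}, the coefficients of the series $(z^N-w^N)[x_i(z),x_j(w)]$ span $\CL(\fz_2,\mu)$. Thus (AS) says that this subspace of $\CF$ is central.

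For $\mu=1$, our quadratic and cubic relations in type $A_1^{(1)}$ are those of \cite[Proposition 2.3]{CJKT4}. They differ from those printed in \cite{CJKT1}, where (AS) has the factor $z_1^N-z_2^N$. That factor is too weak. Indeed, for $\mu=1$ the weight space $2\al_0+\al_1$ is a quotient of the space of Laurent polynomials in $z_1,z_2,z_3$ that are symmetric in $z_1,z_2$. The printed relations kill only polynomials vanishing to second order on $z_1=z_2=z_3$. So they do not kill $z_1+z_2-2z_3$.
\end{rem}

\subsection{Reduction to the positive half}

\begin{lem}\label{lem:half}
A set $\CX$ gives a Drinfeld type presentation if and only if it spans $J/[\CF,J]$.
\end{lem}
\begin{proof}
Since $\CF$ is positively graded, induction on the height shows that $\CX$ spans $J/[\CF,J]$ if and only if it generates $J$ as an ideal. The latter means that both halves are presented.

Assume that they are. Let $\CD_\pm$ be the subalgebras of $\CD_\CX(\fg,\mu)$ generated by the $x^\pm_{i,m}$, and let $\CD_0$ be the span of $c$ and the $h_{i,m}$. By (H), (HX) and (XX), the sum $\CD_-+\CD_0+\CD_+$ is stable under brackets with the generators, so it is the whole algebra. The spaces $\CD_\pm$ map bijectively onto $\wh\fn_\pm[\mu]$ by assumption. The space $\CD_0$ maps bijectively onto $\CL(\fh,\mu)\oplus\C\rk$ by the first relation in (H).
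\end{proof}

\section{Serre relations and imaginary relations}

In this section we deduce Corollaries \ref{cor1} and \ref{cor2} from the two theorems.

\begin{lem}\label{lem:span}
Let $n\ge2$, and let $S(\bm k)\in R\ot V$, $\bm k\in\Z_N^n$, satisfy $\wh\mu S(\bm k)=S(\bm k+(1,\dots,1))$. Then the elements
\[
v_{\bm m}=t^{m_1+\dots+m_n}\sum_{\bm k}\xi^{-\bm k\cdot\bm m}S(\bm k),\qquad\bm m\in\Z^n,
\]
span $\CL(V,\mu)$ if and only if the $S(\bm k)$ generate the $R$-module $R\ot V$.
\end{lem}
\begin{proof}
For fixed $m=m_1+\dots+m_n$ we have
\[
v_{\bm m}=\sum_{\bm k:\,k_n=0}\xi^{-\bm k\cdot\bm m}\sum_{l\in\Z_N}\wh\mu^l(t^mS(\bm k)).
\]
By Fourier inversion, the $v_{\bm m}$ span the space of $\wh\mu$-fixed vectors in $\sum_{\bm k}R\,S(\bm k)$. It remains to note that $\CL(V,\mu)$ generates $R\ot V$ over $R$.
\end{proof}

The proof shows that the lemma holds as well for several families $S(\bm k)$ taken together.

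\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{eq:sym}, the $\wt\fn$-components of the symbols of the coefficients of $\text{(DS)}_{\bm P}$ are the elements $v_{\bm m}$ built from the $S_{ij}(\bm k)$. By $(\bm P1)$ they lie in $R\ot\sS$. Fourier inversion then gives $S_{ij}(\bm k)\in R\ot\sS$. Each $S_{ij}(\bm k)$ has a single weight, so it is a multiple of one $s_{pq}$.

By Lemma \ref{lem:span}, these components span $\CL(\sS,\mu)$ if and only if the coefficients of each $s_{pq}$ generate the unit ideal of $R$. This is $(\bm P2^*)$. In finite and affine type we have $\sH=\sS$, and Theorem \ref{main1} applies. In indefinite type the relations $\text{(DS)}_{\bm P}$ have bounded height while $\sB$ does not, so their symbols cannot span.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By \eqref{eq:sym}, the coefficients of (IS) for a word $\bm i$ of length $n$ have the symbols
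\[
nN\,t^{m+N}\sum_{\bm k}\xi^{-\bm k\cdot\bm m}b_{\bm{ki}}.
\]
So they lie in $J$. By Lemma \ref{lem:span}, these symbols span $\CL(\sB,\mu)$ exactly when the $b_{\bm{ki}}$ span $\sB$. By the previous proof, the symbols of $\text{(DS)}_{\bm P}$ span $\CL(\sH,\mu)$ modulo $\CL(\sB,\mu)$. Now apply Theorem \ref{main1}.

If $\mu=1$, the symbols of $\text{(DS)}_{\bm P}$ have the weights $(1-a_{ij})\al_i+\al_j$, which are not in $K$. So they have no component in $R\ot\sB$, and the spanning condition is necessary.
\end{proof}

\begin{lem}\label{lem:exist}
The family with $P_{ij,1}=\prod_{s=1}^{1-a_{ij}}\big(\frac{z_s^N-w^N}{z_s-w}\big)^2$ and $P_{ij,\sigma}=0$ for $\sigma\ne1$ satisfies $(\bm P1)$, $(\bm P2)$ and $(\bm P2^*)$.
\end{lem}
\begin{proof}
In \eqref{eq:sym}, the term of index $\bm k$ involves only the value and the first derivatives of $P_{ij,1}$ at the point $(\xi^{-k_1}t,\dots,\xi^{-k_0}t)$. These vanish unless all entries of $\bm k$ are equal. In that case $e_{\bm{ki}}=s_{pq}$ for some $(p,q)$, and $b_{\bm{ki}}=0$ because $e_p\cdot[e_p,y]=0$. This proves $(\bm P1)$. Condition $(\bm P2)$ is clear.

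For any family, $S_{ij}(\bm 0)=\sum_\sigma P_{ij,\sigma}(t,\dots,t)\ot s_{ij}$. So $(\bm P2)$ implies $(\bm P2^*)$ for homogeneous families, and the two agree when $\mu=1$.
\end{proof}

If we keep these polynomials for one pair in each $\mu$-orbit on $\mathbb I$ and set the others equal to zero, then $(\bm P2^*)$ still holds. For $\mu\ne1$, condition $(\bm P2)$ then fails.

\begin{exa}
Let $I=\{1,2\}$, $a_{12}=a_{21}=-3$ and $\mu=1$, and write $(m,n)$ for $m\al_1+n\al_2$. For $\beta\in K$ of height between $3$ and $8$, only the terms with $\rho-w\rho=0,(1,0),(0,1)$ contribute to \eqref{eq:count}. The roots $(1,2),(1,3),(2,4)$ have multiplicity $1$. Up to symmetry we obtain
\[
\begin{array}{c|ccccc}
\beta&(2,2)&(2,3)&(3,3)&(3,4)&(4,4)\\\hline
\dim\fg_\beta&1&2&3&4&6\\
\dim\sB_\beta&1&0&1&0&2
\end{array}
\]
The first of the missing relations is
\[
(z_1-z_2)[x_1(z_1),[x_2(z_2),[x_1(z_3),x_2(z_4)]]]=0.
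\]
\end{exa}

\section{Cocycles on twisted loop algebras}

\subsection{Untwisting and classification}
A scalar $2$-cocycle has \emph{type} $(h,d)$ if it is supported on pairs of total height $h$ and total degree $d$. We treat two cases together, in which $\omega$ is a cocycle of type $(h,d)$ on the fixed subalgebra $\CM[\mu]$ of $\CM=\CM(\fa,U)$:
\begin{enumerate}
\item[(I)] $\fa=\fg$ and $U=0$;
\item[(II)] $\fa=\fn$, $U=\fz$, $h\ge3$, and $\omega(\CL(\fz_2,\mu),\cdot)=0$.
\end{enumerate}

\begin{lem}\label{lem:untwist}
In both cases $\omega$ extends to a cocycle of type $(h,d)$ on $\CM$. In case $\mathrm{(II)}$ the extension can be chosen so that $\omega(R\ot\fz_2,\cdot)=0$.
\end{lem}
\begin{proof}
The letters $a,b,c$ denote homogeneous eigenvectors of $\mu$ in $\fa\oplus U$. Put $\omega_{a,b}(n)=\omega(t^{d-n}a,t^nb)$. This is defined when both arguments are fixed by $\wh\mu$, that is, on a coset of $N\Z$ or on the empty set. We claim that $\omega_{a,b}$ is a polynomial.

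Take $a,b\in\fa$ and $c\in\fa\oplus U$. Consider the triples $(l,m,n)$ with sum $d$ for which $t^la,t^mb,t^nc$ are fixed by $\wh\mu$. On this affine lattice put
\begin{equation}\label{eq:T3}
T_3=\omega([t^la,t^mb],t^nc)=\omega_{[a,b],c}(n)+(l|b|-m|a|)\,\omega_{a\cdot b,c}(n).
\end{equation}
Define $T_1$ and $T_2$ by cyclic permutation, so that $T_1+T_2+T_3=0$. Let $\nabla_1,\nabla_2,\nabla_3$ be the difference operators along $(0,N,-N)$, $(-N,0,N)$, $(N,-N,0)$. Then $\nabla_k^2T_k=0$, and therefore
\[
\nabla_3^2T_3=0,\qquad\nabla_1^2\nabla_2^2T_3=0.
\]
In the group algebra of the lattice, $\nabla_2$ is a unit times $\nabla_1$ modulo $\nabla_3$. Hence $\nabla_1^8T_3=0$, and $T_3$ is a polynomial.

We have $\nabla_3T_3=N(|a|+|b|)\,\omega_{a\cdot b,c}(n)$, and $U$ is zero in height $0$. So $\omega_{a\cdot b,c}$ is a polynomial. By \eqref{eq:T3}, so is $\omega_{[a,b],c}$. In both (I) and (II), any pair of total height $h$ has a member in $[\fa,\fa]\oplus U$. The claim follows.

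Define $\omega(t^{d-n}a,t^nb)$ for all $n\in\Z$ by this polynomial if the eigenvalues of $a$ and $b$ have product $\xi^d$, and by zero otherwise. Skew symmetry and the cocycle identity are then polynomial identities in the exponents. Each is either trivial or known on a Zariski dense set, so each holds everywhere. The last assertion is clear from the construction.
\end{proof}

\begin{lem}\label{lem:center}
In case $\mathrm{(II)}$ the extension satisfies $\omega(R\ot\fz,\wh\fn_+)=0$.
\end{lem}
\begin{proof}
Let $z\in\fz$ have height at least $3$. Since $t^mz$ is central, it pairs to zero with all brackets. So it is enough to pair it with the generators $y=t^ne_i$.

Let $\mathcal U=R\ot(\fu_i\oplus\fz)$. This is an ideal of $\wh\fn_+$. It is also a sum of finite dimensional modules for the subalgebra $\mathfrak{sl}_2\subset\wh\fg$ spanned by $1\ot e_i^\pm$ and $1\ot\al_i^\vee$. Write $\zeta\mapsto[\zeta]$ for the bracket $\Lambda^2\mathcal U\to\mathcal U$. The cocycle identity reads
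\begin{equation}\label{eq:coc}
\omega(u,[\zeta])=\omega(u\zeta),\qquad u\in\wh\fn_+,\ \zeta\in\Lambda^2\mathcal U.
\end{equation}
By Lemma \ref{lem:Bn}(b) we may assume that $z=a\cdot b$ with $a,b\in\fu_i$. For $\zeta=t^ma\wedge b-t^{m-1}a\wedge tb$ we have $[\zeta]=|z|\,t^mz$.

The element $y\zeta$ lies in the kernel of the bracket, which is an $\mathfrak{sl}_2$-submodule of $\Lambda^2\mathcal U$. It has weight $2$, because $\delta(\al_i^\vee)=0$. Hence $y\zeta=e_i\zeta'$ with $[\zeta']=0$. Applying \eqref{eq:coc} twice gives
\[
\omega(y,[\zeta])=\omega(e_i\zeta')=\omega(e_i,[\zeta'])=0.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:coc}
In both cases $\omega$ is induced by a cocycle on $R\ot\fa$. There are a $2$-cocycle $\eta$ and an invariant symmetric form $\kappa$ on $\fa$, both of height $h$, such that for $m+n=d$
\[
\omega(t^ma,t^nb)=\eta(a,b)+\begin{cases}(m|b|-n|a|)\,\kappa(a,b)&\text{if }h\ne0,\\ m\,\delta_{d,0}\,\kappa(a,b)&\text{if }h=0.\end{cases}
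\]
\end{prp}
\begin{proof}
By Lemmas \ref{lem:untwist} and \ref{lem:center}, we may assume that $\omega$ is a cocycle on $R\ot\fa$. Repeat the argument of Lemma \ref{lem:untwist} with $N=1$ and $U=0$. Now $\nabla_kT_k=0$, so $\nabla_1\nabla_2T_3=0$. Thus every $\omega_{a,b}$ has degree at most $1$, and
\[
\omega(t^ma,t^nb)=\eta_0(a,b)+(m-n)\kappa_0(a,b),\qquad m+n=d,
\]
with $\eta_0$ skew and $\kappa_0$ symmetric. Comparing coefficients in the cocycle identity shows that $\kappa_0$ is invariant and that
\begin{equation}\label{eq:eta}
\eta_0([a,b],c)+\eta_0([b,c],a)+\eta_0([c,a],b)+d\,\kappa_0([a,b],c)=0.
\end{equation}

Let $h\ne0$ and put $\kappa=2\kappa_0/h$. For $|a|+|b|=h$ we have
\[
m-n-\tfrac2h(m|b|-n|a|)=\tfrac dh(|a|-|b|).
\]
So subtracting the cocycle $(m|b|-n|a|)\kappa(a,b)$ from $\omega$ leaves a cocycle that does not depend on $m$. This is a cocycle $\eta$ on $\fa$.

Let $h=0$, so that $\fa=\fg$. Evaluating \eqref{eq:eta} on $e_i^+,e_i^-,\al_i^\vee$ gives $d\,\kappa_0(\al_i^\vee,\al_i^\vee)=0$. By Lemma \ref{lem:Bg}, $d\,\kappa_0=0$. Then $\eta_0$ is a cocycle, and we take $\eta=\eta_0$ and $\kappa=2\kappa_0$.
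\end{proof}

\subsection{Proof of Proposition \ref{prp:uce}}
The algebra $\wh\fg[\mu]$ is generated by the images of the $x^\pm_{i,m}$, $h_{i,m}$ and $c$. These lie in its derived algebra. For $h_{i,m}$ and $c$ this follows from (XX). For $x^\pm_{i,m}$ it follows from (HX), since the function $m\mapsto\sum_ka_{i\mu^k(i)}\xi^{km}$ is not identically zero. So $\wh\fg[\mu]$ is a perfect central extension of $\CL(\fg,\mu)$.

The group $H_2(\CL(\fg,\mu))$ is bigraded. It therefore suffices to show that every cocycle of type $(h,d)$ is, up to a coboundary, a linear functional applied to the cocycle defining $\wh\fg[\mu]$. Apply Proposition \ref{prp:coc} in case (I). The term $\eta$ is a coboundary by Lemma \ref{lem:H2g}. The form $\kappa$ is a functional on $\fz(\fg)$ if $h\ne0$. If $h=0$, it is a multiple of the standard form, or zero, by Lemma \ref{lem:Bg}. \qed

\section{Proof of Theorem \ref{main1} and Theorem \ref{main2}}

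\subsection{Proof of Theorem \ref{main1}}
By Lemma \ref{lem:sym}, the symbol maps $J$ onto the central subspace $\CL(\sH,\mu)$. So it kills $[\CF,J]$. To prove injectivity on $J/[\CF,J]$, let $\lambda$ be a nonzero functional on this space, supported in height $h$ and degree $d$. We show that $\lambda$ factors through the symbol.

By Lemma \ref{lem:ht2}, $h\ge3$. The quotient $E$ of $\CF$ by the kernel of $\lambda$ on $J$ is a central extension of $\wh\fn_+[\mu]$ by $\C$. A graded splitting writes it as $\wh\fn_+[\mu]\oplus\C$, with a cocycle $\omega$ of type $(h,d)$. By Remark \ref{rem:AS} we are in case (II). Let $\eta$ and $\kappa$ be given by Proposition \ref{prp:coc}.

Since $h\ge3$, the relations of $\mathfrak f$ hold in the central extension of $\fn$ defined by $\eta$. So $\mathfrak f$ maps to that extension, and the map factors through $\wt\fn$. Its scalar component is a functional $\lambda'$ on $\wt\fn$ of height $h$ with $\lambda'([a,b])=\eta(a,b)$. Again since $h\ge3$, the form $\kappa$ is a functional on $B^+$. Define $\Lambda$ on $\wt\CM$ by
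\[
\Lambda\big(t^m(a+u)\big)=\delta_{m,d}\big(\lambda'(a)+\kappa(u)\big),\qquad a\in\wt\fn,\ u\in B^+.
\]
Write $v\mapsto\bar v$ for the projection $\wt\CM[\mu]\to\wh\fn_+[\mu]$. By \eqref{eq:bracket}, $\Lambda([v,v'])=\omega(\bar v,\bar v')$. Hence $v\mapsto(\bar v,\Lambda(v))$ is a homomorphism $\wt\CM[\mu]\to E$.

Its composite with $\sym$ agrees with the projection $\CF\to E$ on the generators, and therefore everywhere. So $\lambda=\Lambda\circ\sym$ on $J$. This proves the isomorphism. The other assertions follow from Lemma \ref{lem:half}. \qed

\subsection{Proof of Theorem \ref{main2}}
The first two assertions are Lemma \ref{lem:Bn}(b) and Lemma \ref{lem:Bg}(d). The formula comes from the following result, which is proved in \S6.4.

\begin{prp}\label{prp:vanish}
Let $A$ be symmetrizable, $\beta\in K$ and $|\beta|\ge3$. Then $H_p(\fn,\fn)_\beta=0$ for $p\ne1$, and $\dim H_1(\fn,\fn)_\beta=\dim B_\beta$.
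\end{prp}

Indeed, the complex $C_p=\Lambda^p\fn\ot\fn$ is finite dimensional in weight $\beta$. Its Euler characteristic in that weight is the coefficient of $e^\beta$ in $\prod_{\al>0}(1-e^\al)^{\dim\fg_\al}\cdot\operatorname{ch}\fn$. By the denominator identity \cite[\S10.4]{K2}, the product equals $\sum_w(-1)^{\ell(w)}e^{\rho-w\rho}$. By Proposition \ref{prp:vanish}, the Euler characteristic is $-\dim B_\beta$. This is \eqref{eq:count}. \qed

\subsection{The Laplacian}
Let $A$ and $\beta=\sum k_i\al_i$ be as in Proposition \ref{prp:vanish}. We replace $A$ by its restriction to the support of $\beta$. Thus all $k_i>0$, $A$ is indecomposable and $|I|\ge2$. Put $(\al_i,\al_j)=\epsilon_ia_{ij}$, so that $(2\rho,\al_i)=(\al_i,\al_i)$.

Let $x\mapsto x^*$ be the antilinear anti-involution of $\fg$ that exchanges $e_i^+$ and $e_i^-$. The Hermitian form $\langle x,y\rangle=(x,y^*)$ is positive definite on $\fn$ \cite[Theorem 11.7]{K2}. Choose an orthonormal basis of root vectors $u_a$, of weights $\ga_a$ and heights $n_a$. The subscripts $+$, $0$, $-$, $\le0$ denote projections in the triangular decomposition. The operators
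\[
E_ax=[u_a,x],\qquad F_ax=[u_a^*,x]_+
\]
on $\fn$ are adjoint. By \cite[Lemma 11.6]{K2},
\begin{equation}\label{eq:cas}
\sum_aE_aF_a=(2\rho-\ga,\ga)\quad\text{on }\fn_\ga.
\end{equation}
For an operator $X$ on $\fn$, let $X^\Lambda$ be its extension to $\Lambda\fn$ as a derivation, and let $X^0$ be its action on the last factor of $C_p$. Put $\bE_a=E_a^\Lambda+E_a^0$ and $\bF_a=F_a^\Lambda+F_a^0$. Let $\varepsilon_a$ be exterior multiplication by $u_a$, and let $\iota_a$ be contraction with $\langle\cdot,u_a\rangle$.

The differential is $\partial=\sum_a(E_a^0+\frac12E_a^\Lambda)\iota_a$. Explicitly,
\begin{align*}
\partial(x_1\wedge\dots\wedge x_p\ot y)={}&\sum_k(-1)^{k-1}x_1\wedge\cdots\wh{x_k}\cdots\wedge x_p\ot[x_k,y]\\
&+\sum_{k<l}(-1)^{k-1}x_1\wedge\cdots\wh{x_k}\cdots[x_k,x_l]\cdots\wedge x_p\ot y,
\end{align*}
where $[x_k,x_l]$ takes the place of $x_l$. It satisfies $\partial\varepsilon_a+\varepsilon_a\partial=\bE_a$.

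On tensor products of copies of $\fn$ and $\Lambda^p\fn$ we use two Hermitian forms. For $\langle\,,\rangle$, the monomials in the $u_a$ are orthonormal. The form $\{\,,\}$ is obtained from it by multiplying the squared length of a monomial by $n_a$ for each \emph{exterior} factor $u_a$. Norms and adjoints $\dagger$ refer to $\{\,,\}$.

For $v\in(C_p)_\beta$ with $p\ge1$, put
\[
\hat v=\sum_cu_c\ot\iota_cv\in\fn\ot\Lambda^{p-1}\fn\ot\fn.
\]
Operators on $\fn\ot\fn$ act on the two outer factors of this space, and $\tau$ denotes their exchange. Let $\hat v_{\ga\ga'}$ be the component whose outer factors have weights $\ga$ and $\ga'$. For vectors $y,y'$ put
\[
q_{\ga\ga'}(y,y')=(\ga,\ga-\beta)\|y\|^2+(\ga',\ga'-\beta)\|y'\|^2+2(\ga,\ga')\operatorname{Re}\{y,y'\}.
\]

\begin{lem}\label{lem:nakano}
We have $\partial^\dagger=\sum_an_a^{-1}\varepsilon_a\bF_a$, and
\begin{multline*}
\|\partial v\|^2+\|\partial^\dagger v\|^2=\sum_an_a^{-1}\|\bF_av\|^2+\frac12\sum_a\|(1+\tau)(F_a\ot1)\hat v\|^2\\
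+\frac12\sum_{\ga,\ga'}q_{\ga\ga'}(\hat v_{\ga\ga'},\tau\hat v_{\ga'\ga}).
\end{multline*}
\end{lem}
\begin{proof}
Let $D$ be the height operator on $\fn$. Then $\iota_a^\dagger=n_a^{-1}\varepsilon_a$ and $(E_a^\Lambda)^\dagger=(D^{-1}F_aD)^\Lambda$. The odd derivations $\frac12\sum n_a^{-1}\varepsilon_a(D^{-1}F_aD)^\Lambda$ and $\sum n_a^{-1}\varepsilon_aF_a^\Lambda$ are equal, because both send $x\in\fn$ to
\[
\frac12\sum_{a,b}(n_a^{-1}+n_b^{-1})\,\langle x,[u_a,u_b]\rangle\,u_a\wedge u_b.
\]
This proves the formula for $\partial^\dagger$. It follows that
\[
\partial\partial^\dagger+\partial^\dagger\partial=\sum_an_a^{-1}\big(\bE_a\bF_a+\varepsilon_a[\bF_a,\partial]\big).
\]
Since $D^{-1}E_aD=E_a-n_aD^{-1}E_a$, we have $\bE_a=\bF_a^\dagger+n_a(D^{-1}E_a)^\Lambda$. Therefore
\begin{equation}\label{eq:lap}
\partial\partial^\dagger+\partial^\dagger\partial=\sum_an_a^{-1}\bF_a^\dagger\bF_a+\sum_c\iota_c^\dagger G_c,
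\end{equation}
where
\[
G_c=[\bF_c,\partial]+\sum_{a,b}\langle[u_a,u_b],u_c\rangle\,\iota_b\bF_a.
\]

We evaluate $G_c$ on a monomial $x_1\wedge\dots\wedge x_p\ot y$ of weight $\beta$. Put $f=u_c^*$. The operator $[\bF_c,\partial]$ is given by the explicit formula for $\partial$, with each bracket $[x,x']$ replaced by
\[
F_c[x,x']-[F_cx,x']-[x,F_cx']=[[f,x]_{\le0},x']_++[x,[f,x']_{\le0}]_+.
\]
In the second summand of $G_c$, the terms where $\bF_a$ acts on the contracted factor give $(2\rho-\ga_c,\ga_c)\iota_c$, by \eqref{eq:cas}. The other terms remove a factor $x=x_k$, with sign $(-1)^{k-1}$, and replace another factor $x'$ by
\[
\sum_a([u_a,x],f)\,[u_a^*,x']_+=-[[f,x]_-,x']_+.
\]
Adding up, a pair $(x,x')$ of exterior factors contributes $[[f,x]_0,x']+[x,[f,x']_0]$. A pair $(x,y)$ contributes $[[f,x]_0,y]+[x,[f,y]_{\le0}]_+$.

The element $[f,x]_0$ acts on $\fg_\ga$ by the scalar $-\langle x,u_c\rangle(\ga_c,\ga)$. So the terms containing $[f,x_k]_0$ add up to $-(\ga_c,\beta-\ga_c)\iota_c$. For $x\in\fn_\ga$ and $y\in\fn_{\ga'}$, the expansion $[f,y]_-=-\sum_a\langle E_ay,u_c\rangle u_a^*$ gives
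\[
\sum_cu_c\ot[x,[u_c^*,y]_{\le0}]_+=\sum_aE_ay\ot F_ax+(\ga,\ga')\,y\ot x.
\]
Thus $\sum_cu_c\ot G_cv=\mathcal N\hat v$, where
\[
\mathcal N(x\ot y)=(2\rho-\beta,\ga)\,x\ot y+\sum_aE_ay\ot F_ax+(\ga,\ga')\,y\ot x.
\]
Put $O_a=(1+\tau)(F_a\ot1)$. By \eqref{eq:cas},
\[
\frac12\sum_aO_a^\dagger O_a(x\ot y)=(2\rho-\ga,\ga)\,x\ot y+\sum_aE_ay\ot F_ax.
\]
So on $\fn_\ga\ot\fn_{\ga'}$ we have $\mathcal N=\frac12\sum O_a^\dagger O_a+(\ga,\ga-\beta)+(\ga,\ga')\tau$. The last sum in \eqref{eq:lap} contributes $\{\mathcal N\hat v,\hat v\}$, and the lemma follows.
\end{proof}

The form on $Q$ is indefinite in general, so the sign of the last term in Lemma \ref{lem:nakano} is not evident. The next lemma settles it. Let $\bar\ga$ be the class of $\ga$ in $(\C\ot Q)/\C\beta$.

\begin{lem}\label{lem:pos}
Suppose that $\ga$, $\ga'$ and $\ga''=\beta-\ga-\ga'$ have nonnegative coordinates. Then $q_{\ga\ga'}(y,y')\ge0$, and equality implies $\bar\ga\ot y+\bar\ga'\ot y'=0$.
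\end{lem}
\begin{proof}
For $\ga=\sum g_i\al_i$ and $\ga'=\sum g_i'\al_i$ put
\begin{align*}
(\ga,\ga')_0&=-\sum_{i<j}(\al_i,\al_j)k_ik_j\Big(\frac{g_i}{k_i}-\frac{g_j}{k_j}\Big)\Big(\frac{g'_i}{k_i}-\frac{g'_j}{k_j}\Big),\\
(\ga,\ga')_1&=-\sum_i\frac{(\beta,\al_i)}{k_i}\,g_ig_i'.
\end{align*}
Comparing coefficients gives $(\,,)=(\,,)_0-(\,,)_1$. The form $(\,,)_0$ is positive semidefinite, and its radical is spanned by $\beta$ because $A$ is indecomposable. The form $(\,,)_1$ is nonnegative on pairs of vectors with nonnegative coordinates, because $\beta\in K$.

Let $\|\cdot\|_0$ be the seminorm defined by $(\,,)_0\ot\{\,,\}$. Then
\begin{multline*}
q_{\ga\ga'}(y,y')=\|\ga\ot y+\ga'\ot y'\|_0^2+(\ga,\ga')_1\|y-y'\|^2\\
+(\ga,\ga'')_1\|y\|^2+(\ga',\ga'')_1\|y'\|^2.
\end{multline*}
All four terms are nonnegative, and the vanishing of the first gives the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prp:vanish}}
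Put $\fn'=[\fn,\fn]$. We will use that each $\bar\al_i$ is nonzero, and that three classes $\bar\al_i,\bar\al_j,\bar\al_k$ with distinct indices never lie on one line.

\begin{lem}\label{lem:horiz}
Let $\chi$ be a bilinear form on $\fn$ such that, for all $a\in\fn$, $y\in\fn_\ga$ and $y'\in\fn_{\ga'}$,
\begin{equation}\label{eq:horiz}
\chi([a,y],y')+\chi([a,y'],y)=0,\qquad\bar\ga\,\chi(y,y')+\bar\ga'\chi(y',y)=0.
\end{equation}
Then $\chi(x,y)=\chi(y,x)$ whenever $x\in\fn'$, and $\chi$ is invariant.
\end{lem}
\begin{proof}
The form $T(a,b,c)=\chi([a,b],c)$ is alternating. Hence
\[
\chi([[a,b],c],d)=T([a,b],c,d)=\chi([c,d],[a,b]).
\]
This expression is skew in $(a,b)$ and in $(c,d)$, and its cyclic sum over $a,b,c$ is zero. As for a curvature tensor, it is therefore symmetric in the two pairs. So $\varpi(x,y)=\chi(x,y)-\chi(y,x)$ vanishes on $\fn'\times\fn'$.

For $y_s\in\fn_{\ga_s}$ put $P_1=\varpi(y_1,[y_2,y_3])$, and define $P_2,P_3$ cyclically. The second identity in \eqref{eq:horiz} gives
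\[
\bar\ga_1P_1=-(\bar\ga_1+\bar\ga_2+\bar\ga_3)\,T(y_1,y_2,y_3).
\]
Thus $\bar\ga_1P_1=\bar\ga_2P_2=\bar\ga_3P_3$.

Take $y_1=e_i$; we show that $P_1=0$. If $y_2$ or $y_3$ lies in $\fn'$, then $P_2$ or $P_3$ vanishes, and so does $P_1$. Otherwise we may take $y_2=e_j$ and $y_3=e_k$. If two of $i,j,k$ are equal, one of the $P_s$ vanishes, and again $P_1=0$. If they are distinct, $P_1\ne0$ would put $\bar\al_i,\bar\al_j,\bar\al_k$ on one line. So $\varpi(\fn,\fn')=0$.

Finally, $\chi([a,x],y)=-\chi([a,y],x)=-\chi(x,[a,y])$.
\end{proof}

We have $H_0(\fn,\fn)_\beta=(\fn/\fn')_\beta=0$. Let $p\ge1$. By finite dimensional Hodge theory, $H_p(\fn,\fn)_\beta$ is isomorphic to the space of $v\in(C_p)_\beta$ with $\partial v=\partial^\dagger v=0$. For such a $v$ put
\[
\phi(x_1,\dots,x_p;y)=\langle x_1\wedge\dots\wedge x_p\ot y,v\rangle.
\]
By Lemma \ref{lem:pos}, every term on the right side of Lemma \ref{lem:nakano} vanishes. The equations $\bF_av=0$ say that $\phi$ is $\fn$-invariant. The vanishing of the other two sums says that, for fixed $x_2,\dots,x_p$, the form $\chi(x,y)=\phi(x,x_2,\dots,x_p;y)$ satisfies \eqref{eq:horiz}.

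Let $p=1$. Since $|\beta|\ge3$, Lemma \ref{lem:horiz} shows that $\phi$ is an invariant symmetric form of weight $\beta$. Conversely, such a form comes from a symmetric tensor $v$ with $\bF_av=0$ for all $a$. Then $\partial v=0$ by symmetry, and $\partial^\dagger v=0$ by Lemma \ref{lem:nakano}. Hence $\dim H_1(\fn,\fn)_\beta=\dim B_\beta$.

Let $p\ge2$ and $a\in\fn$. Write $L_k$ for the action of $\ad a$ on the argument $x_k$, and $L_0$ for its action on $y$. By Lemma \ref{lem:horiz} and skew symmetry, $(L_0+L_k)\phi=0$ for $1\le k\le p$. By invariance, $(L_0+L_1+\dots+L_p)\phi=0$. So $(p-1)L_0\phi=0$, and all the $L_k\phi$ vanish. Thus $\phi$ is zero as soon as one argument lies in $\fn'$.

Suppose that $\phi(e_{i_1},\dots,e_{i_p};e_j)\ne0$. The indices $i_k$ are distinct. Apply the second identity in \eqref{eq:horiz} to the arguments $e_{i_k}$ and $e_j$. It shows that $i_k\ne j$ and that $\bar\al_{i_k}\in\C\bar\al_j$. Then $\bar\al_{i_1},\bar\al_{i_2},\bar\al_j$ lie on one line, which is impossible. So $\phi=0$ and $v=0$. This proves Proposition \ref{prp:vanish}, and with it Theorem \ref{main2}. \qed

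\end{document}
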